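\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,mathtools,thmtools,thm-restate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Symm}{\mathfrak{S}}
\newcommand{\RRR}{\mathcal{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sL}{\mathsf{L}}
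\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Hurwitz--Hodge integrals for reflection groups]{Hurwitz--Hodge integrals for reflection groups: a Mari\~no--Vafa formula and the quantum differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ELSV formula and its deformation, the Mari\~no--Vafa formula, equate character sums over the symmetric group with Hodge integrals. We prove a Mari\~no--Vafa formula for every finite reflection group $W\leq GL(V)$. It counts the reflection factorizations of an arbitrary element, of arbitrary length, each weighted by a Hodge integral over its Hurwitz space. For Coxeter groups the answer is the Frobenius formula with the Plancherel weights replaced by the inverse Schur elements of the Hecke algebra. For every complex reflection group we also find the quantum differential equation of the orbifold $[(V\oplus V^*)/W]$ in closed form, and we show that it is singular exactly at the parameters where the rational Cherednik algebra has a reducible standard module. The proofs of these theorems do not use the classification of reflection groups.
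\end{abstract}

\maketitle

\section{Introduction}

Writing a permutation in $\Symm_n$ as a product of $m$ transpositions amounts to describing a degree-$n$ cover of the sphere with $m$ simple branch points and one further branch point at infinity. The \emph{Hurwitz number} $H_\gamma(\rho)$ counts the factorizations of a fixed permutation of cycle type $\rho$ for which this cover is connected of genus $\gamma$. Ekedahl, Lando, Shapiro and Vainshtein discovered that these numbers are intersection numbers of Hodge classes $\lambda_i$ and cotangent classes $\psi_i$.

\begin{theorem}[ELSV formula \cite{ELSV}]\label{thm:ELSV}
For a partition $\rho=(\rho_1,\dots,\rho_k)$ of $n$ with $2\gamma-2+k>0$,
\[
H_\gamma(\rho)=(n+k+2\gamma-2)!\cdot\prod_{i=1}^k\frac{\rho_i^{\rho_i}}{(\rho_i-1)!}\cdot
\int_{\Mbar_{\gamma,k}}\frac{1-\lambda_1+\dots+(-1)^\gamma\lambda_\gamma}{\prod_i(1-\rho_i\psi_i)}.
\]
\end{theorem}

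By the Frobenius lemma, the left side is computed by characters of $\Symm_n$. The Mari\~no--Vafa formula, conjectured in \cite{MV} and proved in \cite{LLZ,OP1}, deforms both sides by a \emph{framing} parameter. The integrand becomes a product of Hodge polynomials, the character degrees become their $q$-analogues, and Theorem~\ref{thm:ELSV} is the limit of infinite framing.

The enumerative side of this picture has been extended to complex reflection groups $W\leq GL(V)$. Chapuy and Stump \cite{CS} counted the reflection factorizations of Coxeter elements. Douvropoulos, Lewis and Morales \cite{DLM1} defined \emph{$W$-Hurwitz numbers} for all elements by counting the \emph{full} factorizations, those whose factors generate $W$. Their generating functions are obtained, by M\"obius inversion over reflection subgroups, from the series
\begin{equation}\label{eq:frob}
\mathcal F_W(g;z):=\sum_{m\ge0}\frac1{m!}\sum_{t_1\cdots t_m=g}z_{t_1}\cdots z_{t_m}
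=\sum_{\chi\in\widehat W}\frac{\chi(1)}{\#W}\,\chi(g^{-1})\,e^{\omega_\chi}.
\end{equation}
Here the $t_i$ run over the set $\RRR$ of reflections, there is one variable $z_t$ for each conjugacy class of reflections, and $\omega_\chi$ is the scalar by which $\bz:=\sum_{t\in\RRR}z_t\,t$ acts in the irreducible representation $\chi$.

The geometric side has been developed for the family $G(m,p,n)$, chiefly through wreath products \cite{JPT,RZ,PR}. A general reflection group has no distinguished permutation action, so there is no curve of degree $n$ to place in $\Mbar_{\gamma,k}$. What does survive is the Galois cover $C\to\PP^1$ of a factorization $\bt=(t_1,\dots,t_m)$ of $g$, together with the Hodge decomposition of $(H^1(C)\otimes V)^W$. As the branch points move, the two summands form vector bundles $\EE^{0,1}$ and $\EE^{1,0}$ on a compactified Hurwitz space. Let $\Lambda(a,b)$ be the product of their Chern polynomials, in the variables $a$ and $b$ respectively. We give $\bt$ the weight
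\begin{equation}\label{eq:weight}
\wt(\bt;s):=\bigl(s(s-1)\bigr)^{k(g)-k(\bt)}\cdot\prod_{\theta_j(g)<1}\bigl(s-\theta_j(g)\bigr)\cdot
\int_{(\bt,g^{-1})}\frac{\Lambda(s-1,s)}{1-\psi}.
\end{equation}
In this formula $k(\cdot)$ is the dimension of the fixed space, the eigenvalues of $g$ are $e^{2\pi i\theta_j(g)}$ with $0<\theta_j(g)\le1$, and $\psi$ is the cotangent class at infinity. (The details are in Section~\ref{sec:background}.) The weight is a monic polynomial of degree $m$ in the framing variable $s$, so the series
\[
\CCC_W(g;s,z):=\sum_{m\ge0}\frac1{m!}\sum_{t_1\cdots t_m=g}\wt(\bt;s)\,z_{t_1}\cdots z_{t_m}
\]
is a deformation of \eqref{eq:frob}. Our first main result evaluates it.

\begin{restatable*}{theorem}{mainthm}\label{thm:main}
Let $W$ be a finite Coxeter group, and let $S_\chi$ be the Schur elements of its Iwahori--Hecke algebra with parameters $q_t=e^{z_t}$. For every $g\in W$,
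\[
\CCC_W(g;s,z)=\sum_{\chi\in\widehat W}\frac{1}{S_\chi}\,\chi(g^{-1})\,e^{s\,\omega_\chi}.
\]
\end{restatable*}

(For a Weyl group with equal parameters, the ratios $S_{\mathrm{triv}}/S_\chi$ are the degrees of the unipotent principal series characters of the finite Chevalley group. Thus these degrees govern Hodge integrals in every genus.)

Our second main result allows two arbitrary branch points and independent variables $a$ and $b$. The integrals of $\Lambda(a,b)$ form an operator $\sQ(a,b)$ on the center of the group algebra, defined in \eqref{eq:QS}. Up to rescaling, its derivatives in the $z_t$ are the operators of equivariant quantum multiplication by divisor classes on the symplectic orbifold $[(V\oplus V^*)/W]$. Matrix entries below refer to the basis $f_\chi:=\sum_g\chi(g^{-1})g$.

\begin{restatable*}{theorem}{qdethm}\label{thm:qde}
Let $W\le GL(V)$ be any complex reflection group, with $n=\dim V$.
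\begin{enumerate}
\item[(i)] We have $\sQ(a,b)=b\,\bz+(b-a)\sL$, where $\sL$ is independent of $a,b$ and vanishes at $z=0$. For $\varphi\neq\chi$ and $y:=\omega_\chi-\omega_\varphi$,
\[
d\sL_{\varphi\chi}=\frac1{\#W}\sum_{g\in W}\varphi(g)\chi(g^{-1})\sum_{j=1}^n\frac{e^{\theta_j(g)y}}{e^y-1}\,dy,
\]
read as $0$ if $y$ is identically zero. The diagonal entries are determined by $\sum_\chi\chi(1)\sL_{\varphi\chi}=-\varphi(1)\omega_\varphi$.
\item[(ii)] For every $g\in W$,
\[
\CCC_W(g;s,z)=\sum_{\chi\in\widehat W}\frac{\chi(1)}{\#W}\,\chi(g^{-1})\,e^{s\,\omega_\chi+\sL_{\chi\chi}}.
\]
\item[(iii)] The meromorphic form $d\sL$ is singular at $z=2\pi i\nu$ if and only if the rational Cherednik algebra of $W$ with parameter $\nu$ has a reducible standard module.
\end{enumerate}
\end{restatable*}

For $W=\Symm_n$, Theorem~\ref{thm:main} is the admissible-cover counterpart of the Mari\~no--Vafa formula, and its content is Cavalieri's evaluation \cite{Ca} of the Calabi--Yau cap of \cite{BP}. For $G(m,1,n)$ there is a formula of the same kind on spaces of stable maps \cite{RZ}. The divisor operators were known for $\Symm_n$ \cite{OP2,BP,BG}, for cyclic groups \cite{BGP,CCIT}, and for $G(m,1,n)$ \cite{ZZ}. We know of no such results for the exceptional groups. Statements like (iii) are predicted for symplectic resolutions by the program of Bezrukavnikov and Okounkov (see \cite{BMO,Et}). For irreducible $W$, however, the quotient $(V\oplus V^*)/W$ has such a resolution only in the cases $\Symm_n$, $G(m,1,n)$ and $G_4$ \cite{Be}.

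Several of our tools come from this earlier work. The localization is modeled on those of \cite{LLZ,Ca} and on the shift operators of \cite{OP3,BMO}, and our use of Tseng's Riemann--Roch formula \cite{Ts} follows Zhou \cite{Zh}. Unipotent characters and Hecke algebras were first brought to bear on reflection factorizations by Michel \cite{Mi} and Douvropoulos \cite{Do}. The link between the two sides of Theorem~\ref{thm:main} is that both vanish when $s$ is the smallest angle of $g\neq1$, and that this vanishing determines them.

The paper is arranged as follows. Section~\ref{sec:background} collects what we need about Hurwitz spaces. In Section~\ref{sec:localization} we show by localization that $\CCC_W$ is a finite sum of exponentials in $s$. Section~\ref{sec:coxeter} proves Theorem~\ref{thm:main}, and Section~\ref{sec:qde} proves Theorem~\ref{thm:qde}. In Section~\ref{sec:leading} we recover the $W$-Hurwitz numbers as leading terms and obtain a product formula for Coxeter elements.

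\section{Reflection factorizations and Hurwitz spaces}\label{sec:background}

Throughout, $W\le GL(V)$ is a finite group generated by reflections and $n=\dim V$. We allow $V^W\ne0$. For a tuple $\bg$ of elements of $W$, we write $k(\bg)$ for the dimension of their common fixed space. The numbers $\theta_1(g),\dots,\theta_n(g)\in(0,1]$ are the \emph{angles} of $g$. We set
\[
\age(g):=\sum_{\theta_j(g)<1}\theta_j(g),\qquad \beta_p(g):=\sum_{j=1}^nB_p(\theta_j(g)),
\]
where the Bernoulli polynomials are given by $\sum_p B_p(\theta)y^p/p!=ye^{\theta y}/(e^y-1)$. Then
\begin{equation}\label{eq:age}
\age(g^{-1})=n-k(g)-\age(g)=\beta_1(1)-\beta_1(g),\qquad \beta_p(g^{-1})=(-1)^p\beta_p(g)\quad(p\geq2).
\end{equation}
Let $R=\CC[[z]]$ be the ring of power series in the variables $z_t$, and put $z_\bt:=z_{t_1}\cdots z_{t_m}$. In the center of $RW$ we have $\bz f_\chi=\omega_\chi f_\chi$ and $1=\frac1{\#W}\sum_\chi\chi(1)f_\chi$.

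\subsection{Hurwitz spaces}

Fix $N\ge3$ points of $\PP^1$ and standard loops around them. A tuple $\bg=(g_1,\dots,g_N)$ with product $1$ defines a possibly disconnected $W$-cover $C\to\PP^1$. Our orientation convention is that, near the $i$th point with local coordinate $x$, an equivariant holomorphic map from $C$ to $V$ is a series in the monomials $x^\alpha v$ with $\alpha\ge0$ and $g_iv=e^{2\pi i\alpha}v$.

The admissible $W$-covers of stable $N$-pointed curves of genus $0$ form a smooth proper Deligne--Mumford stack, and the branch map $\br$ to $\Mbar_{0,N}$ is flat and quasi-finite \cite{ACV}. Let $\overline H(\bg)$ be the connected component containing the cover defined by $\bg$. We use the normalized integral
\[
\int_\bg\alpha:=\frac1{\deg\br|_{\overline H(\bg)}}\int_{\overline H(\bg)}\alpha .
\]
The sum of $\int_\bg\alpha$ over all tuples in given conjugacy classes is $\#W$ times the integral of $\alpha$ over the corresponding stack. The classes $\psi_i$ and $\kappa_d$ are pulled back from $\Mbar_{0,N}$, and $\psi:=\psi_N$.

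\subsection{Hodge bundles}

The \emph{Hodge bundles} on $\overline H(\bg)$ have fibers
\[
\EE^{0,1}=\bigl(H^1(C,\mathcal O_C)\otimes V\bigr)^W,\qquad \EE^{1,0}=\bigl(H^0(C,\omega_C)\otimes V\bigr)^W.
\]
By Serre duality, $\EE^{1,0}$ is dual to the bundle $\EE^{0,1}$ formed with $V^*$. For a bundle $F$ with Chern roots $x_i$, write $e_a(F)=\prod_i(a+x_i)$, and set
\[
\Lambda(a,b):=e_a(\EE^{0,1})\,e_b(\EE^{1,0}).
\]
We use the following standard facts, all in rational cohomology.

\subsubsection*{Ranks} By Riemann--Roch,
\begin{equation}\label{eq:rank}
\rk\EE^{0,1}=\sum_i\age(g_i)-n+k(\bg),\qquad \rk\EE^{1,0}=\sum_i\age(g_i^{-1})-n+k(\bg).
\end{equation}

\subsubsection*{Mumford's relation} We have $c(\EE^{0,1})\,c(\EE^{1,0})=1$ \cite[\S3]{BGP}. Equivalently, $\Lambda(a,a)$ is a power of $a$.

\subsubsection*{Splitting} Let $\Delta\subset\Mbar_{0,N}$ be the boundary divisor separating the first $j$ points from the others. Over $\Delta$, the cover defined by $\bg$ degenerates to a union $C_1\cup C_2$ of covers of types
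\[
\bg_1=(g_1,\dots,g_j,u^{-1}),\qquad \bg_2=(u,g_{j+1},\dots,g_N),\qquad u=g_1\cdots g_j.
\]
If a class $\alpha$ restricts there to a product $\alpha_1\alpha_2$ of classes from the two sides, then
\begin{equation}\label{eq:split}
\sum_\bg\int_\bg\alpha\cdot\br^*[\Delta]=\sum_\bg\int_{\bg_1}\alpha_1\int_{\bg_2}\alpha_2,
\end{equation}
where $\bg$ runs over all tuples in given conjugacy classes \cite{JK,AGV}. No multiplicities appear, because $\br$ is flat and the integrals are normalized. Other boundary strata are handled by relabeling the points and iterating. The normalization sequence of $C_1\cup C_2$ shows that either Hodge bundle restricts to
\begin{equation}\label{eq:hodgesplit}
\EE=\EE_1+\EE_2+\bigl(k(u)+k(\bg)-k(\bg_1)-k(\bg_2)\bigr)\cdot\mathbf 1 .
\end{equation}
Here and below, flat bundles with finite monodromy are counted as trivial.

\subsubsection*{Cotangent classes} We have $\int_\bg\psi_i^{N-3}=\int_\bg\kappa_{N-3}=1$. The class $\psi$ is the sum of the boundary divisors that separate the last point from two chosen other points. By the string equation, $\int_\bg\Lambda(a,b)/(1-\psi)$ is unchanged when an entry $1$ is inserted at the front of $\bg$.

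\subsubsection*{Chern characters} Tseng's Grothendieck--Riemann--Roch formula \cite{Ts} (see also \cite{Zh}) states that, for $p\ge2$, the class $p!\ch_{p-1}(\EE^{1,0})=-p!\ch_{p-1}(\EE^{0,1})$ equals
\begin{equation}\label{eq:GRR}
\beta_p(1)\,\kappa_{p-1}-\sum_{i=1}^N\beta_p(g_i)\,\psi_i^{p-1}
+\sum_\Delta\br^*[\Delta]\cdot\beta_p(u)\sum_{i+j=p-2}\psi_+^i(-\psi_-)^j .
\end{equation}
The last sum is over boundary divisors, $\psi_\pm$ are the cotangent classes of the two branches of the node, and $u$ is the monodromy on the branch of $\psi_+$.

\subsection{Weighted factorizations}

Formula \eqref{eq:weight} now has a meaning for $m\ge2$. For $m\le 1$ we declare the integral in it to be $1$. By \eqref{eq:age} and \eqref{eq:rank}, the two Hodge bundles of $(\bt,g^{-1})$ have total rank
\begin{equation}\label{eq:totalrank}
m-n-k(g)+2k(\bt).
\end{equation}
Since $\int\psi^{m-2}=1$, it follows that $\wt(\bt;s)$ is monic of degree $m$. The $W$-cover of $\bt$ is induced from its $\langle\bt\rangle$-cover, so the weight does not depend on the ambient group.

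\section{A general approach to Hodge integrals via localization}\label{sec:localization}

In this section $W$ is any complex reflection group.

\subsection{Two operators on the center of the group algebra}

For $g_0\in W$ and $\bt\in\RRR^m$, put $g=g_0t_1\cdots t_m$ and $\bg=(g_0,t_1,\dots,t_m,g^{-1})$. On $\overline H(\bg)$ consider the class
\[
\Theta(a,b):=a^{k(g_0)-k(\bg)}\,b^{k(g)-k(\bg)}\,\Lambda(a,b).
\]
It is polynomial in $a$ and $b$. By \eqref{eq:rank} it is homogeneous of degree $m$, counting complex cohomological degree, and Mumford's relation gives $\Theta(a,a)=a^m$. By \eqref{eq:hodgesplit}, it restricts to $\Theta_1\Theta_2$ on every boundary divisor that separates the first point from the last. Define
\begin{equation}\label{eq:QS}
\begin{aligned}
\sQ(a,b)\,g_0&:=\sum_{m\ge1}\frac1{m!}\sum_{\bt\in\RRR^m}z_\bt\left(\int_\bg\Theta(a,b)\right)g,\\
\sS(a,b)\,g_0&:=g_0+\sum_{m\ge1}\frac1{m!}\sum_{\bt\in\RRR^m}z_\bt\left(\int_\bg\frac{\Theta(a,b)}{1-\psi}\right)g .
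\end{aligned}
\end{equation}
These linear maps commute with conjugation, and we regard them as operators on the center. We write $d$ for the differential in the variables $z_t$.

\begin{lemma}\label{lem:qde}
We have $d\sS=\sS\,d\sQ$.
\end{lemma}

\begin{proof}
Differentiation distinguishes one of the $m$ reflections. Write $\frac1{1-\psi}=1+\frac{\psi}{1-\psi}$. The first summand contributes $d\sQ$. In the second, replace the numerator by the sum of the divisors separating the last point from the first and the distinguished points. By \eqref{eq:split} and the factorization of $\Theta$, these contribute $(\sS-1)\,d\sQ$.
\end{proof}

\begin{remark}
Let a torus act on $[(V\oplus V^*)/W]$ with weight $a$ on $V$ and $-b$ on $V^*$. The genus-$0$ Gromov--Witten invariants of this orbifold are the integrals of $(-1)^{\rk\EE^{1,0}}(-ab)^{-k(\bg)}\Lambda(a,b)$. By \eqref{eq:rank}, the difference from $\Theta$ is absorbed by the Poincar\'e pairing, a rescaling of the class sums, and the substitution $z_t=e^{\pi i\age(t^{-1})}x_t$, where the $x_t$ are the quantum parameters. So $d\sQ$ records small quantum multiplication by divisors, and Lemma~\ref{lem:qde} is the quantum differential equation.
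\end{remark}

\subsection{Localization on a parametrized line}

Let $\sD(s)$ be the operator $g\mapsto\prod_{j=1}^n(s-\theta_j(g))\cdot g$.

\begin{proposition}\label{prop:loc}
The operator
\[
\sP(s):=e^{-s\bz}\,\sD(s)\,\sS(s-1,s)
\]
is a polynomial in $s$ of degree at most $n$. Moreover $\sP(s)1=(s-1)^nZ$ for a central element $Z\in RW$ that does not depend on $s$.
\end{proposition}

\begin{proof}
Let $X_m\subset\Mbar_{0,m+2}(\PP^1,1)$ be the space of degree-one stable maps $D\to\PP^1$ sending the first marked point to $0$ and the last to $\infty$. It is a smooth projective variety of dimension $m$. The admissible covers $C\to D$ form a smooth proper stack, flat and quasi-finite over $X_m$. To each tuple $\bg=(g_0,\bt,g^{-1})$ we attach a normalized integral over this stack as before. Let $f\colon C\to\PP^1$ be the composite map, and let $P\subset C$ be the reduced fiber over the last marked point. Consider
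\[
\mathbb A=\bigl(H^1(C,f^*\mathcal O(-[0]))\otimes V\bigr)^W,\qquad
\mathbb B=\bigl(H^0(C,\omega_C(P))\otimes V\bigr)^W .
\]
Every connected component of $C$ maps onto $D$, so neither $f^*\mathcal O(-1)$ nor $\mathcal O_C(-P)$ has a nonzero section. Hence $\mathbb A$ and $\mathbb B$ are vector bundles. Their ranks are $\rk\EE^{0,1}+n-k(\bg)$ and $\rk\EE^{1,0}+k(g)-k(\bg)$, which add up to $m+n-k(g_0)$.

Let $\CC^*$ act by scaling $\PP^1$. The equivariant integral of $e_s(\mathbb A)e_s(\mathbb B)$ is a homogeneous polynomial of degree $n-k(g_0)$ in $s$ and the tangent weight at $0$. We set that weight equal to $1$, and obtain a polynomial $I_\bg(s)$ of degree at most $n-k(g_0)$. We compute the sum of these polynomials by pushing forward to $X_m$ and applying the Atiyah--Bott formula.

The fixed loci in $X_m$ are the boundary strata on which $j$ of the middle points lie on a contracted curve $D_1$ over $0$, and the other $m-j$ lie on a contracted curve $D_2$ over $\infty$. There are $\binom mj$ of them for each $j$. The normal bundle has Euler class $(1-\psi')(-1-\psi'')$, where $\psi'$ and $\psi''$ are the cotangent classes of $D_1$ and $D_2$ at the nodes. If $j=0$ or $j=m$, the corresponding curve and factor are absent. By \eqref{eq:split} we may take the covers of $D_1$ and $D_2$ to have types
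\[
\bg_1=(g_0,t_1,\dots,t_j,u^{-1}),\qquad\bg_2=(u,t_{j+1},\dots,t_m,g^{-1}).
\]
The cover of the parametrized component has monodromy $u$ at $0$ and $u^{-1}$ at $\infty$. Put $k_i=k(\bg_i)$.

On the parametrized component, the equivariant sections of $f^*\mathcal O(-[0])\otimes V$ away from $0$ and $\infty$ are spanned by the monomials $x^\alpha v$ with $uv=e^{2\pi i\alpha}v$. Such a monomial has weight $-\alpha$. It extends over $0$ exactly when $\alpha\ge1$, and over $\infty$ exactly when $\alpha\le0$. So $H^0$ vanishes, and $H^1$ has the weights $-\theta_l(u)$ with $\theta_l(u)<1$. The fibers of $\mathcal O(-[0])$ at $0$ and $\infty$ have weights $-1$ and $0$. The normalization sequence therefore gives
\[
e_s(\mathbb A)=\prod_{\theta_l(u)<1}(s-\theta_l(u))\cdot(s-1)^{k(u)-k_1}e_{s-1}(\EE_1^{0,1})\cdot s^{k(u)-k_2}e_s(\EE_2^{0,1}).
\]
The dual of $\mathbb B$ is $(H^1(C,\mathcal O_C(-P))\otimes V^*)^W$. The cover of the parametrized component is a union of rational curves, so the same sequence gives
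\[
e_s(\mathbb B)=s^{k(u)-k_1}e_s(\EE_1^{1,0})\cdot s^{k(g)-k_2}e_s(\EE_2^{1,0}).
\]
Both formulas remain true when $D_i$ is absent, with $\EE_i=0$ and $k_i=k(u)$. Their product is
\[
(s-1)^{-k(g_0)}\cdot\Theta_1(s-1,s)\cdot\prod_{l=1}^n(s-\theta_l(u))\cdot\Theta_2(s,s).
\]
Now $\Theta_2(s,s)=s^{m-j}$, and $1/(-1-\psi'')$ integrates to $(-1)^{m-j}$. Summing over fixed loci and tuples, with $g_0$ running through a conjugacy class, we find
\[
\sum_{g_0}\sum_{m\ge0}\frac1{m!}\sum_{\bt\in\RRR^m} z_\bt\, I_\bg(s)\,g=(s-1)^{-k(g_0)}\,\sP(s)\sum_{g_0}g_0 .
\]
The left side has degree at most $n-k(g_0)$ in $s$. This proves both claims.
\end{proof}

\subsection{The structure of the generating functions}

For $g\ne1$ let $\theta(g)$ be the smallest angle of $g$, and put $\theta(1):=0$.

\begin{corollary}\label{cor:structure}
Write $Z=\sum_\chi w_\chi f_\chi$ with $w_\chi\in R$. Then
\begin{equation}\label{eq:structure}
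\CCC_W(g;s,z)=\sum_\chi w_\chi\,\chi(g^{-1})\,e^{s\,\omega_\chi},
\end{equation}
and $(w_\chi)$ is the unique solution over $R$ of the equations
\begin{equation}\label{eq:system}
\sum_\chi w_\chi\,\chi(g^{-1})\,e^{\theta(g)\omega_\chi}=\delta_{g,1}\qquad(g\in W).
\end{equation}
\end{corollary}

\begin{proof}
Comparing \eqref{eq:weight} with \eqref{eq:QS} and using the string equation, we get
\[
\sD(s)\,\sS(s-1,s)\,1=(s-1)^n\sum_g\CCC_W(g;s,z)\,g.
\]
Hence $\sum_g\CCC_W(g;s,z)\,g=e^{s\bz}Z$, which is \eqref{eq:structure}. If $g\ne1$, the weight of every factorization of $g$ is divisible by $s-\theta(g)$. If $g=1$, the weight of every nonempty factorization is divisible by $s$. This gives \eqref{eq:system}. There is one equation for each conjugacy class, and at $z=0$ the matrix of the system is the character table. So the matrix is invertible over $R$.
\end{proof}

\begin{example}
For $W=\{1,t\}$ of order two, \eqref{eq:system} gives $Z=1-\tanh(z/2)\,t$, and so
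\[
\CCC_W(t;s,z)=\frac{\sinh((s-\frac12)z)}{\cosh(z/2)}=\left(s-\tfrac12\right)\Bigl(z+\bigl(s(s-1)-\tfrac12\bigr)\frac{z^3}{3!}+\cdots\Bigr).
\]
The cubic term records that the Hodge bundle of the Legendre family of elliptic curves has degree $\frac12$.
\end{example}

\section{The Mari\~no--Vafa formula for Coxeter groups}\label{sec:coxeter}

In this section we identify the series $w_\chi$ when $W$ is real.

\mainthm

By Corollary~\ref{cor:structure}, it is enough to show that the numbers $1/S_\chi$ satisfy \eqref{eq:system}. We first recall how they arise from the canonical trace. We then use an eigenvector of $g$ to lift $g$ to the Hecke algebra, and finally take the trace of that lift.

\subsection{The canonical trace}

We refer to \cite{GP} for the following background. The Hecke algebra $\HHH$ over $R$ has a basis $(T_w)_{w\in W}$. It satisfies $T_vT_w=T_{vw}$ when lengths add, and $(T_\sigma-e^{z_\sigma/2})(T_\sigma+e^{-z_\sigma/2})=0$ for simple reflections $\sigma$. Modulo the maximal ideal $\mathfrak m$ of $R$ it becomes $\CC W$. Since $R$ is complete, $\HHH$ is a product of matrix algebras over $R$, whose characters $\chi_q$ lift the characters $\chi\in\widehat W$. The \emph{canonical trace} $\tau(T_w)=\delta_{w,1}$ defines the \emph{Schur elements} by
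\[
\tau=\sum_\chi\chi_q/S_\chi .
\]
An element of $\HHH$ congruent to $1$ modulo $\mathfrak m$ has arbitrary rational powers, given by the binomial series. If $x\in\HHH$ has finite order and $x\equiv g$, then the eigenvalues of $x$ are constant, and so $\chi_q(x)=\chi(g)$.

The full twist $\Omega=T_{w_0}^2$ is central, and it acts in $\chi_q$ by $e^{\omega_\chi}$. We recall Springer's argument. The determinant of $T_\sigma^2$ in this representation is $e^{z_\sigma\chi(\sigma)}$. Up to conjugacy, the letters of a reduced word for $w_0$ list every reflection once. So $\Omega$ has determinant $e^{\chi(1)\omega_\chi}$, and it is a scalar congruent to $1$.

\subsection{From an eigenvector to a root of the full twist}

For a set $J$ of simple reflections, let $W_J$, $\Phi_J$, $w_J$ and $\HHH_J$ be the corresponding parabolic subgroup, root subsystem, longest element and subalgebra. The next lemma is in substance due to He and Nie \cite{HN}, and to Brou\'e and Michel \cite{BM} for regular elements. We include a proof.

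\begin{lemma}\label{lem:root}
Let $g\in W$ have order $\ell$ and an angle $\theta\le\frac12$. Then there is a set $J$ such that $g$ is conjugate to a product $yw$ with $y\in W_J$ and $w\notin W_J$, where $w$ permutes the simple roots of $J$ and
\[
T_w^{\ell}=\bigl(\Omega\,T_{w_J}^{-2}\bigr)^{\ell\theta}.
\]
\end{lemma}

\begin{proof}
Choose $v\ne0$ with $gv=e^{2\pi i\theta}v$, and consider the path $v(r)=\operatorname{Re}(e^{2\pi ir}v)$ in the real reflection representation. For a root $\alpha$, the function $\alpha(v(r))$ vanishes identically if $\alpha(v)=0$. Otherwise its zeros are simple and form a coset of $\frac12\mathbb Z$. After multiplying $v$ by a scalar, we may assume that all of these simple zeros are irrational.

After conjugating, we may also assume that $v(0)$ lies in the closure of the fundamental chamber $A_0$. The roots vanishing on $v$ are those vanishing on $v(0)$, so they form a subsystem $\Phi_J$, and $g$ preserves it. Write $g=yw$ with $y\in W_J$ and $w\Phi_J^+=\Phi_J^+$. As $W_J$ fixes $v$, we have $wv=e^{2\pi i\theta}v$. In particular $w\notin W_J$.

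For rational $r$, let $A(r)$ be the chamber on which the roots of $\Phi_J^+$ are positive and each root outside $\Phi_J$ has the same sign as at $v(r)$. Then
\[
A(0)=A_0,\qquad A(\tfrac12)=w_Jw_0A_0,\qquad A(r+1)=A(r),\qquad wA(r)=A(r+\theta).
\]
If $A(r)=xA_0$ and $A(r')=x'A_0$, put $T(r,r')=T_{x^{-1}x'}$. On an interval of length at most $\frac12$ with rational endpoints, no root changes sign twice. Hence lengths add, and
\[
T(r,r')\,T(r',r'')=T(r,r'')\qquad\text{for } r\le r'\le r''\le r+\tfrac12 .
\]
It follows that the product of these elements along a rational subdivision of $[0,\ell\theta]$ into steps of length at most $\frac12$ does not depend on the subdivision. Steps of length $\theta$ give $T_w^\ell$. Since $\ell\theta$ is an integer, steps of length $\frac12$ give $(T_{w_Jw_0}T_{w_0w_J})^{\ell\theta}$. Finally, $T_{w_Jw_0}T_{w_0w_J}=T_{w_J}^{-1}T_{w_0}^2T_{w_J}^{-1}=\Omega\, T_{w_J}^{-2}$.
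\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:main}}

We check \eqref{eq:system} with $1/S_\chi$ in place of $w_\chi$. For $g=1$ it says that $\tau(1)=1$.

Let $g\ne1$. Since $W$ is real, $\theta:=\theta(g)$ is at most $\frac12$, and we may assume that $g=yw$ as in Lemma~\ref{lem:root}. Because $w$ permutes the simple roots of $J$, the element $T_w$ normalizes $\HHH_J$, and $\HHH_JT_w$ is spanned by the $T_{y'w}$ with $y'\in W_J$. As $w\notin W_J$, the trace $\tau$ vanishes on $\HHH_JT_w$.

Put $x=\Omega^{-\theta}T_yT_w$, so that $x\equiv g$ modulo $\mathfrak m$. By the lemma, $x^\ell$ lies in $\HHH_J\,\Omega^{-\ell\theta}T_w^\ell=\HHH_J$, and $x^\ell\equiv1$. Thus $(x^\ell)^{-1/\ell}$ lies in $\HHH_J$ and commutes with $x$. The element $\hat g:=(x^\ell)^{-1/\ell}x$ therefore satisfies
\[
\hat g^{\,\ell}=1,\qquad \hat g\equiv g,\qquad \Omega^\theta\hat g\in\HHH_JT_w .
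\]
Consequently
\[
0=\tau(\Omega^\theta\hat g)=\sum_\chi\frac{1}{S_\chi}\,\chi(g)\,e^{\theta\omega_\chi}.
\]
The characters of $W$ are real, so this is \eqref{eq:system}. By Corollary~\ref{cor:structure}, $w_\chi=1/S_\chi$. \qed

\section{The quantum differential equation for complex reflection groups}\label{sec:qde}

We now return to arbitrary $W$ and compute the operator $\sQ$.

\qdethm

The three parts are proved in the next three subsections.

\subsection{From Chern characters to Bernoulli polynomials}

In \eqref{eq:QS}, the class $\Theta$ has degree $m$ and is integrated over a space of dimension $m-1$. So $\sQ(a,b)$ is a linear form in $a$ and $b$. Since $\Theta(a,a)=a^m$, we have $\sQ(a,a)=a\bz$. Therefore
\[
\sQ(a,b)=b\,\bz+(b-a)\sL,\qquad\text{where}\quad \sL=\sK-\bz\quad\text{and}\quad \sK:=\frac{\partial \sQ}{\partial b}.
\]
We compute $\sK$ at $a=b=1$. There $\Theta=1$, and logarithmic differentiation gives
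\[
\frac{\partial\Theta}{\partial b}(1,1)=k(g)-k(\bg)+\sum_{p\ge1}(-1)^{p-1}(p-1)!\,\ch_{p-1}(\EE^{1,0}).
\]

Number the first $m+1$ marked points $0,1,\dots,m$. For $m\ge2$, we integrate \eqref{eq:GRR} with $p=m$, and index its terms by the subsets $I\subseteq\{0,\dots,m\}$ as follows. The $\kappa$ term has $I=\emptyset$. The $\psi_i$ term has $I=\{i\}$ for $0\le i\le m$, and the term of the last point has $I=\{0,\dots,m\}$. For a boundary divisor, $I$ is the set of points on the component that does not contain the last point.

Let $u_I$ be the monodromy around the points of $I$. Then every term integrates to $(-1)^{|I|}\beta_m(u_I)$. For the last point this uses \eqref{eq:age}. For a boundary divisor, put $\psi_-$ on the component carrying $I$; only the monomial containing $(-\psi_-)^{|I|-2}$ survives. Inside the sum over tuples, we may therefore replace $\int_\bg\frac{\partial\Theta}{\partial b}(1,1)$ by
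\begin{equation}\label{eq:subsets}
\frac1m\sum_{I\subseteq\{0,\dots,m\}}(-1)^{m+1-|I|}\beta_m(u_I).
\end{equation}
This also holds for $m=1$, where \eqref{eq:age} and \eqref{eq:rank} give
\[
k(g)-k(\bg)+\rk\EE^{1,0}=\beta_1(g)-\beta_1(g_0)-\beta_1(t_1)+\beta_1(1).
\]

By relabeling the reflections, a subset $I$ containing $j$ of them contributes as if $u_I=g_0t_1\cdots t_j$ when $0\in I$, and as if $u_I=t_1\cdots t_j$ when $0\notin I$. Let $\sB_m$ be the operator $g\mapsto\beta_m(g)g$, and put
\[
\sK_m:=\sum_{j=0}^m(-1)^{m-j}\binom mj\,\bz^{m-j}\,\sB_m\,\bz^j .
\]
Then \eqref{eq:subsets} says that for every central element $f$,
\begin{equation}\label{eq:K}
\sK f=\sum_{m\ge1}\frac1{m\cdot m!}\bigl(\sK_mf-(\sK_m1)\cdot f\bigr).
\end{equation}
Multiplication by the central element $\sK_m1$ is diagonal in the basis $f_\chi$. Hence, for $\varphi\ne\chi$ and $y=\omega_\chi-\omega_\varphi$,
\[
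\sL_{\varphi\chi}=\sK_{\varphi\chi}=\sum_{m\ge1}\frac{y^m}{m\cdot m!}\cdot\frac1{\#W}\sum_g\varphi(g)\chi(g^{-1})\beta_m(g).
\]
Now differentiate and use $\sum_{m\ge1}B_m(\theta)y^{m-1}/m!=e^{\theta y}/(e^y-1)-1/y$. The terms $1/y$ cancel by orthogonality of characters, leaving the stated formula. Finally, \eqref{eq:K} shows that $\sK1=0$. Thus $\sL1=-\bz$, which is the stated relation for the diagonal entries. This proves (i). \qed

\subsection{The diagonal entries}

By Lemma~\ref{lem:qde} and part (i), the operator of Proposition~\ref{prop:loc} satisfies
\[
d\sP=s\,[\sP,d\bz]+\sP\,d\sL .
\]
Write $\sP=s^n\sP_0+s^{n-1}\sP_1+\cdots$, and group the characters into blocks according to the linear form $\omega_\chi$. The coefficient of $s^{n+1}$ gives $[\sP_0,d\bz]=0$, so $\sP_0$ is block diagonal. The coefficient of $s^n$ gives
\[
d\sP_0=[\sP_1,d\bz]+\sP_0\,d\sL .
\]
The diagonal blocks of the commutator vanish. By (i), the diagonal blocks of $\sL$ are diagonal matrices. Hence $d\sP_0=\sP_0\,\mathrm{diag}(d\sL_{\chi\chi})$. At $z=0$ we have $\sP=\sD(s)$ and so $\sP_0=1$. It follows that $\sP_0=\mathrm{diag}(e^{\sL_{\chi\chi}})$. Since $Z=\sP_01$, we obtain
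\[
w_\chi=\frac{\chi(1)}{\#W}\,e^{\sL_{\chi\chi}},
\]
and (ii) follows from \eqref{eq:structure}. \qed

\begin{remark}
For Coxeter groups, comparison with Theorem~\ref{thm:main} shows that the diagonal entries of the quantum connection are $b\,d\omega_\chi+(a-b)\,d\log S_\chi$. For the other complex reflection groups, it is natural to expect that the series $1/w_\chi$ are Schur elements of the cyclotomic Hecke algebra. We do not prove this here.
\end{remark}

\subsection{The singular locus}

By (i), the form $d\sL_{\varphi\chi}$ with $\varphi\neq\chi$ has at most simple poles, on the hyperplanes $\omega_\chi-\omega_\varphi=2\pi iN$ with $N\in\mathbb Z$. Its residue there is
\[
r_N(\chi,\varphi):=\frac1{\#W}\sum_g\varphi(g)\chi(g^{-1})\tr_V(g^N).
\]
We have $r_0(\chi,\varphi)=0$ and $r_{-N}(\chi,\varphi)=r_N(\varphi,\chi)$, and the diagonal entries of $d\sL$ have no further poles. Thus $d\sL$ is singular at $z=2\pi i\nu$ if and only if there are characters $\chi,\varphi$ with
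\begin{equation}\label{eq:pole}
N:=\omega_\chi(\nu)-\omega_\varphi(\nu)\in\mathbb Z_{>0}\qquad\text{and}\qquad r_N(\chi,\varphi)\ne0 .
\end{equation}

Let $U_\chi$ afford $\chi$, and let $\alpha_t\in V^*$ define the hyperplane of $t$. The \emph{standard module} of the rational Cherednik algebra with parameter $\nu$ is $M(\chi)=\CC[V]\otimes U_\chi$, on which the vectors $\xi\in V$ act by the commuting Dunkl operators
\[
\nabla_\xi(f\otimes u)=\partial_\xi f\otimes u-\sum_{t\in\RRR}\nu_t\,\alpha_t(\xi)\,\frac{f-tf}{\alpha_t}\otimes tu .
\]
This formula fixes our normalization of the parameter. A nonzero vector is \emph{singular} if every $\nabla_\xi$ kills it. The module $M(\chi)$ is reducible if and only if it has a singular vector of positive degree \cite{DO,GGOR}.

On $M(\chi)\otimes\bigwedge V^*$, consider the differential $\delta=\sum_i\nabla_i\otimes dx_i$ and the contraction $\iota$ with the Euler vector field, as in \cite{DO}. From the definition,
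\[
\sum_ix_i\nabla_i=\deg-\omega_\chi(\nu)+\sum_t\nu_t\,t,\qquad[\nabla_\xi,x]=x(\xi)-\sum_t\nu_t\,(x-tx)(\xi)\,t .
\]
Since $1-t$ has rank one on $V^*$, its extension to $\bigwedge V^*$ as a derivation is again $1-t$. Combining these facts, we get
\begin{equation}\label{eq:homotopy}
\delta\iota+\iota\delta=N-\omega_\chi(\nu)+\omega_\varphi(\nu)
\end{equation}
on the $\varphi$-isotypic part of total degree $N$. In particular, a singular vector of type $\varphi$ must have degree $\omega_\chi(\nu)-\omega_\varphi(\nu)$.

\begin{lemma}\label{lem:singular}
Suppose that $N=\omega_\chi(\nu)-\omega_\varphi(\nu)$ is a positive integer and that $M(\chi)$ has no singular vectors in degrees $1,\dots,N-1$. Then $\varphi$ occurs in the space of singular vectors of degree $N$ with multiplicity $r_N(\chi,\varphi)$.
\end{lemma}

\begin{proof}
Let $K^j=\operatorname{Hom}_W(U_\varphi,M(\chi)_{N-j}\otimes\bigwedge^jV^*)$. This is a complex under $\delta$, and the multiplicity we want is $\dim H^0(K)$.

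Send $f\in M(\chi)_p$ to the polynomial map $\xi\mapsto\nabla_\xi^pf/p!$. This defines a graded $W$-endomorphism of $\CC[V]\otimes U_\chi$ that carries $\nabla_\xi$ to $\partial_\xi$. By the hypothesis and induction on $p$, it is injective, hence bijective, in degrees $p<N$. The Poincar\'e lemma now gives $H^j(K)=0$ for $j\ge2$.

By \eqref{eq:homotopy}, the maps $\delta$ and $\iota$ anticommute on $K$, so $Y:=\ker\iota$ is a subcomplex. The Koszul complex $(K,\iota)$ is exact because $N>0$. Up to the sign of a differential, we thus have an exact sequence of complexes
\[
0\to Y^\bullet\to K^\bullet\xrightarrow{\ \iota\ }Y^{\bullet-1}\to0 .
\]
Its long exact sequence gives $H^{j-1}(Y)\cong H^{j+1}(Y)$ for $j\ge2$. As $Y$ is bounded, $H^j(Y)=0$ for all $j\ge1$. Also $H^0(Y)=H^0(K)$, because $Y^0=K^0$. Using $\dim K^j=\dim Y^j+\dim Y^{j-1}$, we conclude that
\[
\dim H^0(K)=\sum_j(-1)^j\dim Y^j=\sum_j(-1)^{j-1}j\dim K^j .
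\]
Newton's identity $p_N=\sum_j(-1)^{j-1}j\,e_jh_{N-j}$, applied to the eigenvalues of each $g$ on $V^*$, shows that the last sum is $r_N(\chi,\varphi)$.
\end{proof}

If all standard modules are irreducible, the lemma shows that \eqref{eq:pole} never holds. If $M(\chi)$ is reducible, let $N$ be the least positive degree of a singular vector, and let $\varphi$ be a type that occurs there. Then \eqref{eq:homotopy} and the lemma give \eqref{eq:pole}. This proves (iii) and completes the proof of Theorem~\ref{thm:qde}. \qed

\section{Recovering leading terms}\label{sec:leading}

In this section all the variables $z_t$ are set equal to $z$, and $q=e^z$. Let $\CCC^{\mathrm{full}}_W(g;s,z)$ be the part of $\CCC_W(g;s,z)$ contributed by full factorizations. Weights do not depend on the ambient group, so the inclusion-exclusion argument of \cite[\S3]{DLM1} gives
\[
\CCC^{\mathrm{full}}_W(g;s,z)=\sum_{g\in W'\le W}\mu(W,W')\,\CCC_{W'}(g;s,z),
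\]
where $\mu$ is the M\"obius function of the poset of reflection subgroups under reverse inclusion. Every term on the right is evaluated by our theorems.

The $W$-Hurwitz numbers appear as leading terms in two ways. Since the weights are monic, $\CCC_W^{\mathrm{full}}(g;s,z/s)$ tends coefficientwise to the series $\mathcal F^{\mathrm{full}}_W(g;z)$ of \cite{DLM1} as $s\to\infty$. On the other hand, if $V^W=0$, then \eqref{eq:totalrank} shows that a full factorization has length at least $n+k(g)$, and that the Hodge bundles vanish at this length. Hence
\[
\CCC^{\mathrm{full}}_W(g;s,z)=F\cdot\bigl(s(s-1)\bigr)^{k(g)}\prod_{\theta_j(g)<1}(s-\theta_j(g))\cdot\frac{z^{n+k(g)}}{(n+k(g))!}+\cdots,
\]
where $F$ counts the full factorizations of length $n+k(g)$. For parabolic quasi-Coxeter elements, these are the numbers computed in \cite{DLM3}.

For Coxeter elements the whole series factors. Put $\varsigma(x)=e^{x/2}-e^{-x/2}$.

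\begin{corollary}\label{cor:coxeter}
Let $W$ be an irreducible Coxeter group of rank $n$, with Coxeter number $h$ and exponents $e_1,\dots,e_n$. For a Coxeter element $c$,
\[
\CCC_W(c;s,z)=\prod_{j=1}^n\frac{\varsigma(z)\,\varsigma\bigl((sh-e_j)z\bigr)}{\varsigma\bigl((e_j+1)z\bigr)}.
\]
\end{corollary}

\begin{proof}
Take $c$ to be a product of the simple reflections. Then $T_c^h=\Omega$ (see \cite{BM}), so $\Omega^{-1/h}T_c$ is a lift of $c$ of order $h$. For a positive integer $p\equiv1\pmod h$, Theorem~\ref{thm:main} therefore gives $\CCC_W(c;-p/h,z)=\tau(T_c^{-p})$. Galashin, Lam, Trinh and Williams \cite[\S1.5]{GLTW} evaluated this trace in terms of the $q$-Catalan number. In our normalization their theorem reads
\[
(-q^{1/2})^{np}\,\tau(T_c^{-p})=(q-1)^n\prod_{j=1}^n\frac{q^{p+e_j}-1}{q^{e_j+1}-1}.
\]
As $nh$ is even, this is the claimed formula at $s=-p/h$. Each coefficient in $z$ is a polynomial in $s$, so the formula holds for all $s$.
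\end{proof}

The cited evaluation rests on case-by-case properties of Lusztig's Fourier transform, so this corollary, unlike the main theorems, depends on the classification. Its limit of infinite framing is the Chapuy--Stump formula $\varsigma(hz)^n/\#W$ \cite{CS}.

When $W$ is real and both Hodge bundles have rank one, we have $\Lambda(s-1,s)=s(s-1)-\lambda$ with $\lambda=c_1(\EE^{1,0})$. The coefficient of $z^{n+2}$ in Corollary~\ref{cor:coxeter} then shows that the average of $\int\lambda\psi^{n-1}$ over the factorizations of $c$ of length $n+2$ is exactly $1/h$.

\begin{example}
Let $W$ be the Weyl group of type $G_2$ and let $g=-1$. Substituting the generic degrees of $G_2$ into Theorem~\ref{thm:main} gives
\[
\CCC_W(-1;s,z)=\frac{\varsigma(z)^2\,\varsigma((6s-3)z)^2}{\varsigma(2z)\,\varsigma(6z)}
=\left(s-\tfrac12\right)^2\Bigl(6\,\frac{z^2}{2!}+\bigl(216\,s(s-1)-60\bigr)\frac{z^4}{4!}+\cdots\Bigr).
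\]
So the integrals $\int\lambda\psi$ of the $216$ factorizations of length $4$ should add up to $60$. We can confirm this from \eqref{eq:GRR}. The function $\beta_2$ takes the value $\frac13$ at the identity, $\frac1{12}$ at a reflection and $-\frac16$ at $-1$, and its average over the rotations is $\frac1{108}$. On $\Mbar_{0,5}$ we have $\int\kappa_1\psi=3$, $\int\psi^2=1$ and $\int\psi_i\psi=2$ for $i\le4$. The class $\psi$ has degree $1$ on the six divisors where two reflections collide, and degree $0$ on the others. The total is therefore
\[
216\cdot\frac12\left(\frac33-\frac8{12}+\frac16+\frac6{108}\right)=60 .
\]
\end{example}

\end{document}
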